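# Full heaps and affine Kac–Moody algebras: a proof by traces

Claude

*Autonomous unpublished manuscript*

**Abstract.** R.M. Green proved that the raising and lowering operators on the proper ideals of a simply folded full heap represent an untwisted affine Kac–Moody algebra, and that the kernel is the centre. We give a short proof directly from the definition of a Kac–Moody algebra. It rests on one counting lemma and two trace computations in a finite dimensional quotient, and it applies to every full heap of affine type. Green's descriptions of the Chevalley bases and the loop algebra by signed operators follow from it.

**Contents**

Introduction
1. Full heaps and their ideals
2. Profiles of ideals
3. Affine Kac–Moody algebras
4. Parity, Chevalley bases and loop algebras
5. An application

References

## Introduction

A full heap is a doubly infinite poset $E$ whose elements are labelled by the vertices of a Dynkin diagram. Adding or removing an element labelled $p$ gives operators $X_p$ and $Y_p$ on the space $V$ spanned by the proper ideals of $E$. The main theorem of Green's paper [3, Theorem 7.10] says that, for a simply folded full heap of untwisted affine type, these operators and a degree operator $D$ represent the Kac–Moody algebra, with kernel the one-dimensional centre.

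The proof in [3] builds the algebra one root at a time. It attaches signs to convex subheaps, refining work of Wildberger [11], and matches the resulting operators with a Chevalley basis by a simultaneous induction on seven statements. A second induction treats folded diagrams. Finally, the heap is shown to be periodic, and the operators are compared with the loop realization.

Green later simplified the definitions [4] and derived the Chevalley–Serre relations from a local structure theorem for full heaps [5, Theorem 4.1.6]. Strayer [10] determined, in the simply laced case, which colouring axioms correspond to which relations. Once all these relations are checked, a second proof can be assembled from three general theorems: the Gabber–Kac presentation [7, Theorem 9.11], the description of ideals in [7, Proposition 1.7], and Britten and Lemire's theorem that bounded weight multiplicities force level zero [1].

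The proof given here needs none of these theorems, and it uses no Serre relations, Weyl group, signs, folding, periodicity or loop realization. We record which labels can be added to or removed from an ideal in a vector with entries in $\{0,\pm1\}$, called its profile. Identifying ideals with equal profiles gives a finite dimensional quotient of $V$, on which traces are available. The central element acts there as a scalar of trace zero. A homogeneous element of the defining ideal of the Kac–Moody algebra acts as a matrix $Z$ with $\operatorname{tr}(ZZ^*)=0$. Both therefore vanish.

Several ingredients have precedents. The link between the interval axiom for heaps and weights with values in $\{0,\pm1\}$ appears in Stembridge [9], and profiles are a form of the weight functions of [10]. The operators on the quotient are given by Jantzen's formulae for minuscule modules [6, 5A.1]; see also Geck [2]. Positivity of the trace form is a classical device, and Step 2 of our main proof is the standard argument about ideals (compare [7, §§1.5–1.7]). What we contribute is the use of the finite quotient to obtain both the representation and its kernel.

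The main result is Theorem 3.1, whose proof is complete at the end of §3. In §4 we recover the explicit bases obtained along the way in [3, Theorem 6.7, Lemma 7.9]. In §5 one more trace shows that a finite connected diagram carrying a full heap is affine. We do not revisit the quantum analogues in [3, §8].

## §1. Full heaps and their ideals

Let $A=(a_{pq})$ be a generalized Cartan matrix indexed by $P=\{0,1,\dots,l\}$. Distinct $p,q\in P$ are *adjacent* if $a_{pq}\neq0$. We assume throughout that the resulting diagram $\Gamma$ is connected. All vector spaces are over $\mathbb C$.

**Definition 1.1.** A *full heap* over $\Gamma$ is a poset $E$ with finite intervals, together with a labelling $\varepsilon:E\to P$, such that the following hold.

- **(F1)** Elements with equal or adjacent labels are comparable. If one element covers another, their labels are equal or adjacent.
- **(F2)** Each chain $\varepsilon^{-1}(p)$ is isomorphic to $\mathbb Z$.
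- **(F3)** If $x<y$ are consecutive in $\varepsilon^{-1}(p)$, then $\sum_{x<z<y}a_{p,\varepsilon(z)}=-2$.

Every full heap in the sense of [3] satisfies these axioms. The additional covering condition in [3, Definition 1.6 (b)] will not be needed.

Fix increasing enumerations $E(p,t)$, $t\in\mathbb Z$, of the chains $\varepsilon^{-1}(p)$. An *ideal* is a downward closed subset of $E$. It is *proper* if it contains some, but not all, of the elements with each label. Let $\mathcal B$ be the set of proper ideals. An ideal $I\in\mathcal B$ is determined by the vector $n(I)\in\mathbb Z^P$ with entries
$$n_p(I)=\max\{t:E(p,t)\in I\}.$$
A *step* passes from one proper ideal to another by adding or removing one element.

**Lemma 1.2.**

(i) *Every ideal other than $\emptyset$ and $E$ is proper.*

(ii) *Any two proper ideals are joined by a finite sequence of steps.*

*Proof.* Let $x\in E$, and let $q$ be equal or adjacent to $\varepsilon(x)$. All elements labelled $q$ are comparable with $x$. Since intervals are finite, some lie above $x$ and some lie below it. As $\Gamma$ is connected, it follows that every label occurs both above and below $x$. Applying this to an element inside an ideal, and to one outside it, gives (i).

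For $I,J\in\mathcal B$, the set $I\setminus J$ is finite. Removing its elements from the top down joins $I$ to $I\cap J$. The same applies to $J$, which proves (ii). ∎

**Definition 1.3.** Let $V$ have basis $\{v_I:I\in\mathcal B\}$. Define
$$X_pv_I=\begin{cases}v_{I\cup\{y\}}&\text{if }E\setminus I\text{ has a minimal element }y\text{ labelled }p,\\0&\text{otherwise,}\end{cases}$$
$$Y_pv_I=\begin{cases}v_{I\setminus\{x\}}&\text{if }I\text{ has a maximal element }x\text{ labelled }p,\\0&\text{otherwise.}\end{cases}$$
Put $H_p=[X_p,Y_p]$ and $Dv_I=n_0(I)v_I$.

These are the operators of [3, Definitions 2.6, 7.6]. The matrices of $X_p$ and $Y_p$ are mutual transposes. They are nonzero, because the ideal $\{z:z\le E(p,0)\}$ is proper.

## §2. Profiles of ideals

**Definition 2.1.** Given $I\in\mathcal B$ and $p\in P$, let $x$ be the last element labelled $p$ in $I$, and let $y$ be the first one outside $I$. Let $N$ be the set of elements between $x$ and $y$ whose labels are adjacent to $p$, and put
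$$\lambda_p(I)=1+\sum_{z\in N\cap I}a_{p,\varepsilon(z)}.$$
The vector $\lambda(I)=(\lambda_p(I))_{p\in P}$ is the *profile* of $I$.

**Lemma 2.2.** *Let $I,J\in\mathcal B$.*

(i) *We have $\lambda_p(I)\in\{0,\pm1\}$. Moreover, $Y_pv_I\ne0$ if and only if $\lambda_p(I)=1$, and $X_pv_I\ne0$ if and only if $\lambda_p(I)=-1$. In particular, $H_pv_I=\lambda_p(I)v_I$.*

(ii) *We have $\lambda(J)-\lambda(I)=A\,(n(J)-n(I))$.*

*Proof.* By (F3), the negative integers $a_{p,\varepsilon(z)}$, for $z\in N$, add up to $-2$. So $\lambda_p(I)$ is $1$ if $N\cap I=\emptyset$, is $-1$ if $N\subseteq I$, and is $0$ otherwise.

An element of $I$ covering $x$ has label adjacent to $p$. It is therefore comparable with $y\notin I$, and so lies in $N$. Thus $x$ is maximal in $I$ exactly when $N\cap I=\emptyset$. Dually, $y$ is minimal in $E\setminus I$ exactly when $N\subseteq I$. This proves (i).

For (ii), Lemma 1.2 (ii) lets us assume that $J$ is obtained from $I$ by adding one element $z$, labelled $q$. We must show that $\lambda_p$ changes by $a_{pq}$. If $q=p$, it changes from $-1$ to $1$, by (i). If $q\neq p$, then $x$, $y$ and $N$ are the same for $I$ and $J$. Since $x\in I$ and $y\notin J$, axiom (F1) shows that $z\in N$ exactly when $a_{pq}\ne0$. ∎

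**Lemma 2.3.** *The operators $H_p$ and $D$ commute with one another, and*
$$[H_p,X_q]=a_{pq}X_q,\qquad [H_p,Y_q]=-a_{pq}Y_q,$$
$$[D,X_q]=\delta_{0q}X_q,\qquad [D,Y_q]=-\delta_{0q}Y_q,\qquad [X_p,Y_q]=\delta_{pq}H_p.$$

*Proof.* The operators $H_p$ and $D$ are diagonal, and a step adding an element labelled $q$ changes their eigenvalues by $a_{pq}$ and $\delta_{0q}$. This leaves only $[X_p,Y_q]=0$ for $p\ne q$.

Form a set $J$ from $I$ by adding the next element labelled $p$ and removing the last one labelled $q$. If $J$ is an ideal, then so are $I\cap J$ and $I\cup J$, and both $X_pY_q$ and $Y_qX_p$ send $v_I$ to $v_J$. Otherwise both send $v_I$ to zero. ∎

There are only finitely many profiles. Let $\overline V$ have a basis $\{u_s\}$ indexed by them, and define a surjection $\pi:V\to\overline V$ by $\pi(v_I)=u_{\lambda(I)}$.

**Lemma 2.4.**

(i) *Every operator $Z$ in the associative algebra generated by the $X_q$ and $Y_q$ induces an operator $\overline Z$ on $\overline V$. We have $\overline Y_q=\overline X_q^{\,*}$, where $*$ denotes conjugate transpose.*

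(ii) *Let $Z$ be a linear combination of rearrangements of a single product $X_{q_1}\cdots X_{q_m}$, or of a single product $Y_{q_1}\cdots Y_{q_m}$. If $\overline Z=0$, then $Z=0$.*

*Proof.* Let $\mathbf a_q$ be column $q$ of $A$. By Lemma 2.2, $X_q$ induces the map sending $u_s$ to $u_{s+\mathbf a_q}$ if $s_q=-1$, and to zero otherwise. Similarly, $Y_q$ induces the map sending $u_s$ to $u_{s-\mathbf a_q}$ if $s_q=1$, and to zero otherwise. Since $a_{qq}=2$, these maps are mutual transposes, which proves (i).

In (ii), all the products change $n(I)$ by the same vector. Hence $Zv_I$ is a multiple of a single basis vector, and $\pi$ annihilates no basis vector. ∎

**Example 2.5.** In type $A_l^{(1)}$, take $E=\mathbb Z$, labelled by residues modulo $l+1$. The profile of $\{z:z\le m\}$ has $1$ in position $m$, has $-1$ in position $m+1$, and is zero elsewhere. The space $\overline V$ is the natural module for $\mathfrak{sl}_{l+1}$.

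## §3. Affine Kac–Moody algebras

Now let $A$ be of affine type. We recall the definition of its Kac–Moody algebra [7, §§1.2, 1.3, 6.2].

Let $\mathfrak h$ have basis $\alpha_0^\vee,\dots,\alpha_l^\vee,d$. The simple roots are the linearly independent forms $\alpha_q\in\mathfrak h^*$ given by $\alpha_q(\alpha_p^\vee)=a_{pq}$ and $\alpha_q(d)=\delta_{0q}$. Their common kernel is spanned by the canonical central element $K=\sum_p c_p\alpha_p^\vee$, where the $c_p$ are positive integers.

Let $\tilde{\mathfrak g}$ be the Lie algebra generated by $\mathfrak h$ and elements $e_p,f_p$ ($p\in P$), subject only to
$$[h,h']=0,\quad [h,e_q]=\alpha_q(h)e_q,\quad [h,f_q]=-\alpha_q(h)f_q,\quad [e_p,f_q]=\delta_{pq}\alpha_p^\vee$$
for $h,h'\in\mathfrak h$. We use just the two elementary facts that underlie the definition [7, Theorem 1.2, Proposition 1.5].

- **(a)** We have $\tilde{\mathfrak g}=\tilde{\mathfrak n}_-\oplus\mathfrak h\oplus\tilde{\mathfrak n}_+$, where $\tilde{\mathfrak n}_+$ is generated by the $e_p$ and $\tilde{\mathfrak n}_-$ by the $f_p$.
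- **(b)** Every ideal of $\tilde{\mathfrak g}$ is spanned by weight vectors for $\mathfrak h$.

It follows that there is a largest ideal $\mathfrak r$ with $\mathfrak r\cap\mathfrak h=0$. The *Kac–Moody algebra* is $\mathfrak g=\tilde{\mathfrak g}/\mathfrak r$.

A vector in $\tilde{\mathfrak n}_+$ of weight $\sum m_q\alpha_q$ is a combination of brackets in which each $e_q$ occurs $m_q$ times. We call $\sum m_q$ its *height*.

The following theorem contains [3, Theorem 7.10], where $A$ is also assumed untwisted and $E$ simply folded.

**Theorem 3.1.** *Let $E$ be a full heap over a Dynkin diagram of affine type. There is a homomorphism of Lie algebras $\psi:\mathfrak g\to\mathfrak{gl}(V)$ with*
$$\psi(e_p)=X_p,\qquad\psi(f_p)=Y_p,\qquad\psi(\alpha_p^\vee)=H_p,\qquad\psi(d)=D,$$
*and its kernel is $\mathbb CK$.*

*Proof.* By Lemma 2.3, these formulae define a representation $\rho$ of $\tilde{\mathfrak g}$. Let $\mathfrak k=\ker\rho$. We must show that $\mathfrak k=\mathfrak r\oplus\mathbb CK$. By (b), this can be checked in each summand of (a) separately.

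*Step 1: $\mathfrak k\cap\mathfrak h=\mathbb CK$.* If $h\in\mathfrak k\cap\mathfrak h$, then $\alpha_q(h)X_q=[\rho(h),X_q]=0$ for all $q$, so $h\in\mathbb CK$.

Conversely, $\rho(K)$ is diagonal and commutes with every $X_q$, so it is a scalar by Lemma 1.2 (ii). On $\overline V$ it induces $\sum_p c_p[\overline X_p,\overline Y_p]$, which has trace zero. The scalar is therefore zero.

*Step 2: $\mathfrak k\cap\tilde{\mathfrak n}_+\subseteq\mathfrak r$.* Since no $X_p$ is zero, $\mathfrak k\cap\tilde{\mathfrak n}_+$ is spanned by weight vectors of height at least $2$. It is therefore stable under bracketing with the $f_p$, as well as with $\mathfrak h$ and the $e_p$. So it is an ideal meeting $\mathfrak h$ trivially, and it lies in $\mathfrak r$.

*Step 3: $\mathfrak r\cap\tilde{\mathfrak n}_+\subseteq\mathfrak k$.* Let $\xi\in\mathfrak r\cap\tilde{\mathfrak n}_+$ be a nonzero weight vector. We show that $Z=\rho(\xi)$ is zero, by induction on the height.

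The ideal $\mathfrak r$ contains no $e_p$, because $[e_p,f_p]$ is a nonzero element of $\mathfrak h$. So $\xi$ has height at least $2$. Each $[f_p,\xi]$ then lies in $\mathfrak r\cap\tilde{\mathfrak n}_+$ and is zero or of smaller height. By induction, $[Y_p,Z]=0$ for all $p$.

We can also write $\xi=\sum_p[e_p,\xi_p]$ with $\xi_p\in\tilde{\mathfrak n}_+$. Thus $\overline Z=\sum_p[\overline X_p,B_p]$ for some matrices $B_p$, and Lemma 2.4 (i) gives $\overline Z^{\,*}=\sum_p[B_p^*,\overline Y_p]$. Hence
$$\operatorname{tr}\big(\overline Z\,\overline Z^{\,*}\big)=\sum_p\operatorname{tr}\big(\overline Z\,[B_p^*,\overline Y_p]\big)=\sum_p\operatorname{tr}\big(B_p^*\,[\overline Y_p,\overline Z]\big)=0.$$
It follows that $\overline Z=0$, and so $Z=0$ by Lemma 2.4 (ii).

Steps 2 and 3 apply equally to $\tilde{\mathfrak n}_-$, on exchanging $e_p$ with $f_p$ and $X_p$ with $Y_p$. ∎

## §4. Parity, Chevalley bases and loop algebras

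We now deduce Green's explicit description of $\psi(\mathfrak g)$. Let $A$ be of untwisted affine type. Let $\mathfrak g_0$ be the finite dimensional simple subalgebra generated by the $e_p,f_p$ with $p\ne0$, and let $\Delta^+$ be its set of positive roots.

For $I\in\mathcal B$, put $\nu(I)=\sum_p n_p(I)\alpha_p$. By Lemma 2.2 (ii), the weights of $v_J$ and $v_I$ differ by $\nu(J)-\nu(I)$.

In this section $E$ is *simply folded* [3, Definition 6.6]. This means that either $A$ is simply laced, or $\varepsilon=\varphi\circ\varepsilon'$, where $(E,\varepsilon')$ is a full heap over a simply laced affine diagram $\Gamma'$ and $\varphi:\Gamma'\to\Gamma$ is the folding by a diagram involution $\mu$ that exchanges no adjacent vertices.

**Definition 4.1.** If $A$ is simply laced, orient $\Gamma$. Kac's asymmetry function is the bimultiplicative function $\sigma$ on the root lattice with $\sigma(\alpha_p,\alpha_q)=-1$ if $p=q$ or $p\to q$, and $\sigma(\alpha_p,\alpha_q)=1$ otherwise. The *parity* of a finite subset $L\subset E$ is
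$$\operatorname{sgn}(L)=\prod_{x,y\in L,\ x>y}\sigma(\alpha_{\varepsilon(x)},\alpha_{\varepsilon(y)}).$$
In the folded case, parity is computed from $\varepsilon'$ and a $\mu$-invariant orientation of $\Gamma'$.

For $\alpha\in\Delta^+$, put $X_\alpha v_I=\operatorname{sgn}(J\setminus I)\,v_J$ if some $J\in\mathcal B$ satisfies $\nu(J)=\nu(I)+\alpha$, and put $X_\alpha v_I=0$ otherwise. Let $Y_\alpha$ be the transpose of $X_\alpha$. These are the operators of [3, Definitions 4.5, 6.3].

We compare them with the root vectors $E_{\pm\alpha}$ of the Chevalley basis in [7, §§7.8, 7.9], for which $E_{\alpha_p}=e_p$ and $E_{-\alpha_p}=-f_p$.

- In the simply laced case, $[E_\alpha,E_\beta]=\sigma(\alpha,\beta)E_{\alpha+\beta}$ whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots.
- For the foldings $D_{l+1}\to B_l$, $A_{2l-1}\to C_l$ and $E_6\to F_4$, the algebra $\mathfrak g_0$ is the $\mu$-fixed subalgebra of a simply laced algebra $\mathfrak g_0'$. Here $E_\gamma=\sum_\alpha E'_\alpha$, summed over the one or two roots $\alpha$ that fold to $\gamma$.

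The next identity is the recursion used in [3, Proposition 5.4]. Profiles allow it to be proved on its own.

**Lemma 4.2.** *Let $A$ be simply laced, and suppose that $\beta$ and $\alpha=\beta+\alpha_p$ lie in $\Delta^+$. Then $[X_p,X_\beta]=\sigma(\alpha_p,\beta)X_\alpha$.*

*Proof.* We have $\beta(\alpha_p^\vee)=-1$, so $\sigma(\alpha_p,\beta)\sigma(\beta,\alpha_p)=(-1)^{\beta(\alpha_p^\vee)}=-1$.

Apply both sides of the asserted identity to $v_I$ and compare coefficients of $v_J$. Both vanish unless $\nu(J)=\nu(I)+\alpha$. In that case, put $L=J\setminus I$. Lemma 2.2 (ii) gives $\lambda_p(J)-\lambda_p(I)=1$, so $(\lambda_p(I),\lambda_p(J))$ is $(0,1)$ or $(-1,0)$.

In the first case only $X_pX_\beta$ contributes, and $L$ has a maximal element $z$ labelled $p$. The coefficient is $\operatorname{sgn}(L\setminus\{z\})=\sigma(\alpha_p,\beta)\operatorname{sgn}(L)$.

In the second case only $-X_\beta X_p$ contributes, and $L$ has a minimal element $z$ labelled $p$. The coefficient is $-\operatorname{sgn}(L\setminus\{z\})=-\sigma(\beta,\alpha_p)\operatorname{sgn}(L)$, which is the same. ∎

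**Theorem 4.3** ([3, Theorem 6.7]). *For $\alpha\in\Delta^+$ we have $\psi(E_\alpha)=X_\alpha$ and $\psi(-E_{-\alpha})=Y_\alpha$. These operators and $H_1,\dots,H_l$ form a basis of a Lie algebra isomorphic to $\mathfrak g_0$.*

(The operator $H_0$ must be omitted from the basis, since $\sum c_pH_p=0$.)

*Proof.* Since $K\notin\mathfrak g_0$, Theorem 3.1 shows that $\psi$ is injective on $\mathfrak g_0$. So only the first assertion needs proof. In the simply laced case it follows by induction on height from Lemma 4.2 and its transpose, $[Y_\beta,Y_p]=\sigma(\alpha_p,\beta)Y_\alpha$.

In the folded case we may assume $l\geq2$, since otherwise the only positive root is simple. Inspection of the affine diagrams shows that a single vertex of $\Gamma'$ lies over $0$, and that deleting it leaves one of the three foldings listed above.

By Lemma 1.2 (i), the two labellings have the same proper ideals. The operators $X_p,Y_p$ are the sums of the $X'_{p'},Y'_{p'}$ over $p'\in\varphi^{-1}(p)$. So the action of $\mathfrak g_0$ is restricted from that of $\mathfrak g_0'$. For $\gamma\in\Delta^+$, the simply laced case now gives $\psi(E_\gamma)=\sum_\alpha X'_\alpha$, with transpose $\psi(-E_{-\gamma})$. In particular, every nonzero matrix entry of $\psi(E_\gamma)$ agrees with that of $X_\gamma$.

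It remains to show that $\psi(E_\gamma)v_I\ne0$ whenever $\nu(I)+\gamma\in\nu(\mathcal B)$. The vectors $v_J$ with $\nu(J)\in\nu(I)+\mathbb Z\gamma$ span a module for the copy of $\mathfrak{sl}_2$ attached to $\gamma$. Their $\gamma^\vee$-eigenvalues are distinct and of equal parity, and they are bounded by Lemma 2.2 (i). This module is therefore finite dimensional and irreducible. So $E_\gamma$ annihilates only its highest weight space, as required. ∎

Let $\theta$ be the highest root of $\mathfrak g_0$, and put $\delta=\alpha_0+\theta$. By [7, §7.4], we have $K=\alpha_0^\vee+\theta^\vee$, and $[\mathfrak g,\mathfrak g]/\mathbb CK$ is the loop algebra $\mathbb C[t,t^{-1}]\otimes\mathfrak g_0$, with $e_0=-t\otimes E_{-\theta}$ and $f_0=t^{-1}\otimes E_\theta$.

**Corollary 4.4** (compare [3, Lemma 7.9]). *Translation of $\nu$ by $\delta$ defines a permutation $T$ of the basis of $V$. There is a sign $\eta$ such that $t^j\otimes\xi$ acts as $(\eta T)^j\psi(\xi)$ for all $j\in\mathbb Z$ and $\xi\in\mathfrak g_0$. Consequently, $\psi(\mathfrak g)\cong\mathfrak g/\mathbb CK$ has basis*
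$$T^jX_\alpha,\quad T^jY_\alpha,\quad T^jH_p,\quad D\qquad(j\in\mathbb Z,\ \alpha\in\Delta^+,\ 1\le p\le l).$$

*Proof.* Let $M=\{z:z\not\ge E(0,1)\}$, the largest proper ideal with $n_0(M)=0$. Then $X_0v_M=v_{M^+}$ for some $M^+\in\mathcal B$. Since $\psi(K)=0$, we have $[X_\theta,Y_\theta]v_M=-H_0v_M=v_M$. As $Y_\theta X_\theta v_M$ is $0$ or $v_M$, this forces $Y_\theta v_M=\eta v_{M^-}$ for some $M^-\in\mathcal B$ and some sign $\eta$.

Now $\nu(M^+)-\nu(M^-)=\delta$, so $M^+$ and $M^-$ have the same profile. By Lemma 2.2 they admit the same sequences of labelled steps, and Lemma 1.2 (ii) gives $\nu(\mathcal B)+\delta=\nu(\mathcal B)$. Thus $T$ exists. It preserves profiles, so it commutes with all the $X_p$ and $Y_p$.

The operators $X_0$ and $\eta TY_\theta$ agree on $v_M$. Both commute with $T^{\pm1}$ and with $Y_1,\dots,Y_l$, and these operators generate $V$ from $v_M$. Hence $X_0=\eta TY_\theta$, and transposing gives $Y_0=\eta T^{-1}X_\theta$. The representation $t^j\otimes\xi\mapsto(\eta T)^j\psi(\xi)$ therefore agrees with $\psi$ on generators of the loop algebra. The last assertion follows from Theorems 3.1 and 4.3. ∎

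## §5. An application

Nothing in the lemmas of §§1–2 requires $A$ to be affine. In [3, §9], Green notes that no full heaps over other finite diagrams were known. The later classification by Green [5] and McGregor-Dorsey [8] shows that there are none over connected diagrams. Traces give this without classification.

**Proposition 5.1.** *A finite connected Dynkin diagram that carries a full heap is of affine type.*

*Proof.* Put $m_q=\operatorname{tr}(\overline X_q\overline Y_q)$, which is positive by Lemma 2.4. Then
$$\operatorname{tr}(\overline H_p\overline H_q)=\operatorname{tr}\big([\overline H_p,\overline X_q]\,\overline Y_q\big)=a_{pq}m_q.$$
The $\overline H_p$ are real diagonal matrices, so $(a_{pq}m_q)$ is a Gram matrix. Thus $A$ has a positive semidefinite symmetrization.

Since $\mathcal B$ is infinite, two distinct ideals share a profile, and so $A$ is singular by Lemma 2.2 (ii). An indecomposable generalized Cartan matrix with a singular, positive semidefinite symmetrization is of affine type [7, Theorem 4.3, Lemma 4.5]. ∎
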